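\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\renewcommand{\epsilon}{\varepsilon}
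\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title[Polynomials of non-critical Ising models]{Concentration inequalities for polynomials of non-critical Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a degree-$d$ polynomial in $N$ spins of an Ising model. For contracting models and bounded coefficients, Gheissari, Lubetzky and Peres (2017) showed that its variance is $O(N^d)$, and that its tails on the scale $N^{d/2}$ decay as $\exp(-cr^{2/d})$ up to a prefactor. Adamczak \emph{et al.}\ (2018) refined this to a multilevel inequality under Dobrushin's condition. We treat every point of the phase diagram of $\Z^D$ other than the critical one. The high-temperature bounds persist off the coexistence line, and for ferromagnets in a positive field on any graph at any temperature. In the plus phase, at every $\beta>\beta_c$, the variance bound persists and the optimal tail is $\exp(-c\min\{r^{2/d},(r^{2/d}N)^{(D-1)/2D}\})$. There we also prove a dimension-free multilevel inequality with optimal exponents, and determine the $L^p$ norm of every polynomial up to a power of $\log p$.
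\end{abstract}

\maketitle

\section{Introduction}

The deviations of polynomials in independent variables are well understood, and the Ising model is a standard test of how much of this theory survives dependence. Given symmetric couplings $\{J_{ij}\}$ and fields $\{h_i\}$, it is the measure on $\Omega_N=\{\pm1\}^N$ given by
\[
\pi(\sigma)\propto\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i\Big)\,.
\]
We write $\bar\sigma_i=\sigma_i-\E\sigma_i$ for the centered spins.

At high temperature, linear functions have Gaussian tails by the work of Marton~\cite{Mar96} and Samson~\cite{Sam00}, and quadratic ones were treated on lattices in~\cite{Mar03}. For general degree $d$, Gheissari, Lubetzky and Peres~\cite{GLP} considered zero-field models that are contracting, for instance because
\begin{equation}\label{eq:dob}
\max_i\sum_j|J_{ij}|\le1-\alpha\,.
\end{equation}
They proved that a polynomial $f$ with bounded coefficients has $\var(f)=O(N^d)$ and
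\[
\P\big(N^{-d/2}|f-\E f|\ge r\big)\le CN^{d^2}\exp(-r^{2/d}/C)
\]
(see also~\cite{DDK}). G\"otze, Sambale and Sinulis~\cite{GSS} removed the prefactor. Adamczak, Kotowski, Polaczyk and Strzelecki~\cite{AKPS} then showed that under~\eqref{eq:dob}, with bounded fields, every polynomial obeys the bound that Lata{\l}a~\cite{Lat} proved to be sharp for Gaussian chaos. Their method needs only a log-Sobolev inequality (cf.~\cite{APS}), so it extends to the larger high-temperature regions of~\cite{BB,BD}.

Less is known at low temperature. Let $\pi^+_\beta$ be the plus phase of the nearest-neighbor model on $\Z^D$, $D\ge2$, with coupling $\beta>\beta_c$ and no field. Gaussian concentration fails for $\pi_\beta^+$ (see~\cite{CGT}), since a droplet of volume $v$ can be flipped at a cost $e^{-O(v^{1/\gamma})}$, where throughout
\[
\gamma=D/(D-1)\,.
\]
For the magnetization in the plane, the competition between this mechanism and Gaussian fluctuations is known in detail~\cite{IS,BCK}. For large $\beta$, Dousse and F\'eray~\cite{DF} bounded the joint cumulants of the spins, and Chazottes, Collet, K\"ulske and Redig~\cite{CCKR} proved stretched-exponential concentration in terms of single-site oscillations. The latter applies to a degree-$d$ polynomial on the scale $N^{d-1/2}$, rather than $N^{d/2}$.

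Our main subject is $\pi^+_\beta$, for all $\beta>\beta_c$. The rest of the non-critical phase diagram is covered by the following static condition, a local and entrywise relative of the semi-log-concavity of Eldan and Shamir~\cite{ES}.

\begin{definition*}
Let $0<\delta\le1$. A measure $\pi$ on $\Omega_N$ is \emph{$\delta$-stable} if there is a symmetric matrix $\Gamma$ with $\|\Gamma\|_{\rm op}\le1/\delta$ such that the measures $\pi_u(\sigma)\propto e^{\langle u,\sigma\rangle}\pi(\sigma)$ satisfy
\[
|\cov_{\pi_u}(\sigma_i,\sigma_j)|\le\Gamma_{ij}\qquad\mbox{for all $i,j$ and all $u\in[-\delta,\delta]^N$}\,.
\]
\end{definition*}

We check in \S\ref{sec:stable} that the following Ising models are stable.
\begin{enumerate}[(i)]
\item Those satisfying~\eqref{eq:dob}, with arbitrary fields; here $\delta=\alpha$.
\item Ferromagnets with arbitrary fields, with $1/\delta$ the operator norm of the zero-field covariance matrix. This includes the contracting ferromagnets of~\cite{GLP}.
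\item Ferromagnets with $\min_ih_i\ge h>0$, on any graph and at any temperature; here $\delta=\min\{h/2,1\}$. For these the Glauber dynamics may be exponentially slow.
\end{enumerate}
Stability passes to marginals and limits. On $\Z^D$ it therefore holds whenever $\beta<\beta_c$ (by~\cite{ABF}) or $h\ne0$.

Our first result extends the theorem of~\cite{GLP} to all of these regimes and to the plus phase. The critical point must be excluded, as the susceptibility is infinite there.

\begin{maintheorem}\label{thm:bounded}
Let $f$ be a multilinear polynomial of degree at most $d$ in $N$ centered spins, with coefficients in $[-K,K]$. If $\pi$ is $\delta$-stable, then for some $C(\delta,d)$ and every $r>0$,
\begin{equation}\label{eq:var-tail}
\var(f)\le CK^2N^d\,,\qquad \P\big(N^{-d/2}|f-\E f|\ge Kr\big)\le2\exp(-r^{2/d}/C)\,.
\end{equation}
If $\pi=\pi^+_\beta$ with $D\ge2$ and $\beta>\beta_c$, then for some $C(\beta,D,d)$ the same variance bound holds, and for every $r>0$,
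\begin{equation}\label{eq:tail-plus}
\P\big(N^{-d/2}|f-\E f|\ge Kr\big)\le2\exp\Big(-\frac1C\min\Big\{r^{2/d},\,\big(r^{2/d}N\big)^{\frac{D-1}{2D}}\Big\}\Big)\,.
\end{equation}
Moreover, for every large $N$ there is such an $f$ for which~\eqref{eq:tail-plus} can be reversed, with other constants, for all $0<r\le N^{d/2}/C$.
\end{maintheorem}

Thus in the plus phase the high-temperature tail is valid for $r$ up to order $N^{\frac d2\cdot\frac{D-1}{D+1}}$, and no further.

Theorem~\ref{thm:bounded} follows from bounds that do not involve $N$. Let $A$ be a finitely supported tensor of order $k$, and let $|A|_1,|A|_2,|A|_\infty$ be its entrywise norms. For a partition $\cI$ of $\{1,\dots,k\}$, let $\|A\|_\cI=\sup\langle A,\bigotimes_{I\in\cI}y_I\rangle$, where $y_I$ ranges over tensors with indices in $I$ and $|y_I|_2\le1$. Write $A[x_1,\dots,x_j]$ for the contraction of the first $j$ indices with the vectors $x_1,\dots,x_j$. Put $\cD_v=\{x:|x|_1\le v,\ |x|_2^2\le v\}$, a convex body containing the indicator of every set of volume $v$, and define
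\[
\cG_p(A)=\sum_{\cI}p^{|\cI|/2}\|A\|_\cI\,,\qquad
\cN_p(A)=\sum_{j=0}^k\ \sup_{x_1,\dots,x_j\in\cD_{p^\gamma}}\cG_p\big(A[x_1,\dots,x_j]\big)\,.
\]
For a tensor of order $0$, all norms mean the absolute value.

\begin{maintheorem}\label{thm:moments}
Let $f$ be a multilinear polynomial of degree at most $d$, let $A_k=\E\nabla^kf(\sigma)$, and let $p\ge2$. If $\pi$ is $\delta$-stable, then
\begin{equation}\label{eq:mom-stable}
\|f-\E f\|_p\le C(\delta,d)\sum_{k=1}^d\cG_p(A_k)\,.
\end{equation}
If $\pi=\pi^+_\beta$ with $D\ge2$ and $\beta>\beta_c$, then for constants depending only on $\beta,D,d$,
\begin{equation}\label{eq:mom-plus}
\|f-\E f\|_p\le C\sum_{k=1}^d\cN_p(A_k)\le C'\sum_{k=1}^d\sum_\cI p^{w(\cI)}\|A_k\|_\cI\,,
\end{equation}
where $w(\cI)$ is the sum of $\gamma/2$ for each singleton of $\cI$ and $1/2$ for each larger block. No exponent $w(\cI)$ can be lowered (partitions with the same block sizes being identified).
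\end{maintheorem}

For example, if $A$ is symmetric with zero diagonal, then $f=\langle\bar\sigma,A\bar\sigma\rangle$ satisfies the following Hanson--Wright inequality in the plus phase:
\[
\P(|f-\E f|\ge t)\le2\exp\Big(-c\min\Big\{\frac{t^2}{|A|_2^2},\,\Big(\frac t{\|A\|_{\rm op}}\Big)^{\frac{D-1}D}\Big\}\Big)\,.
\]

The last result concerns each individual polynomial. It says that, up to a logarithmic factor, a deviation of probability $e^{-p}$ is best produced by flipping one deterministic set of perimeter $p$ and letting the spins fluctuate like independent signs. For a finite $V\subset\Z^D$, let $\partial V$ be its edge boundary and let $s_V\sigma$ be $\sigma$ with the spins in $V$ flipped. With $\epsilon^1,\dots,\epsilon^k$ independent vectors of i.i.d.\ uniform signs, set $\cR_p(A)=\|\langle A,\epsilon^1\otimes\dots\otimes\epsilon^k\rangle\|_p$; Meller~\cite{Mel} has given an explicit formula for this norm. Define
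\[
\cT_p(f)=\sup_{V:\,|\partial V|\le p}\Big\{\big|\E f(s_V\sigma)-\E f(\sigma)\big|+\sum_{k=1}^d\cR_p\big(\E(\nabla^kf)(s_V\sigma)\big)\Big\}\,.
\]

\begin{maintheorem}\label{thm:two-sided}
For every $D\ge2$, $\beta>\beta_c$ and $d\ge1$ there is a $C$ such that under $\pi_\beta^+$, every multilinear polynomial $f$ of degree at most $d$ satisfies, for all $p\ge2$,
\begin{equation}\label{eq:two-sided}
C^{-1}\cT_p(f)\le\|f-\E f\|_p\le(\log2p)^C\,\cT_p(f)\,.
\end{equation}
\end{maintheorem}

\begin{remark}
Centering is needed in Theorem~\ref{thm:bounded} by the example in~\cite[\S1]{GLP}, and it has no effect in the setting of that paper. In cases (i) and (ii), the bound~\eqref{eq:mom-stable} overlaps with the high-temperature results quoted above. We do not revisit the case in~\cite{GLP} of couplings of both signs that violate~\eqref{eq:dob}.
\end{remark}

\begin{remark}
We do not know whether the logarithmic factor in~\eqref{eq:two-sided} can be removed. There is no such loss in Theorems~\ref{thm:bounded} and~\ref{thm:moments}.
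\end{remark}

In the plus phase we expand $f$ in Wick products, and write $\sigma$ as a sum of finite-range fields that become rarer as their range grows. Ranges below $\log p$ contribute no more than a Gaussian chaos, up to errors that fit inside $\cN_p$. Longer ranges matter only on a set of $p^{O(1)}$ sites determined by $f$, and on that set the droplets have entropy $O(p)$, which allows a union bound. The separation of small from large contours is classical (cf.~\cite{IS,BCK}), and the coarse graining is Pisztora's~\cite{Pis}. We use the coding of the random-cluster model from~\cite{HJL,HS}; codings were applied to Gaussian concentration in~\cite{CGT}.

\section{Concentration for polynomials of stable models}\label{sec:stable}

We start with the simpler, stable case, which reduces to the Dobrushin regime by adding noise to the spins. (Smoothing a spin system to gain convexity goes back at least to~\cite{BB}.) Say that a fully supported random $Y\in\Omega_N$ has \emph{influence matrix} $\mathsf C$ if $\mathsf C$ is symmetric and flipping the $j$-th spin changes the conditional probability that $Y_i=1$, given the other spins, by at most $\mathsf C_{ij}$. The next lemma is a variant of F\"ollmer's estimate~\cite{Fol}.

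\begin{lemma}\label{lem:cov}
If $\|\mathsf C\|_{\rm op}<1$, then $|\cov(Y_i,g(Y))|\le\sum_j(I-\mathsf C)^{-1}_{ij}\,\E|\partial_jg(Y)|$ for every multilinear $g$.
\end{lemma}

\begin{proof}
Let $P_t$ be the continuous-time heat-bath semigroup and $\varphi=\int_0^\infty(P_tY_i-\E Y_i)\,dt$. Couple optimally two copies of the dynamics whose initial states differ only at $j$. The vector $q$ of their disagreement probabilities satisfies $\dot q\le-(I-\mathsf C)q$, so $|\partial_j\varphi|\le(I-\mathsf C)^{-1}_{ij}$. Now use $\cov(Y_i,g)=\sum_j\E[\var(Y_j\mid Y_l,\,l\ne j)\,\partial_j\varphi\,\partial_jg]$.
\end{proof}

Taking $\mathsf C_{ij}=|J_{ij}|$ gives example (i). Example (ii) follows from the FKG inequality and the theorem of Ding, Song and Sun~\cite{DSS} that, in a ferromagnet, the covariance of two spins is largest at zero field. For (iii), the GHS inequality~\cite{GHS} says that covariances decrease when nonnegative fields increase, so we may take for $\Gamma$ the covariance matrix in the constant field $h/2$. Its $i$-th row sum is $m_i'(h/2)$, where $m_i(t)=\E\sigma_i$ in the constant field $t$. This is at most $2/h$, since $m_i$ is concave with $m_i(0)=0$.

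\begin{proposition}[{\cite{Mar19,GSS}; see \cite[\S\S3--4]{AKPS}}]\label{prop:akps}
Suppose that $Y$ has an influence matrix of norm at most $\frac12$ and that all its single-site conditional probabilities lie in $[\frac14,\frac34]$. Then for every multilinear $g$ of degree at most $d$ and every $p\ge2$,
\[
\|g(Y)-\E g(Y)\|_p\le C\sqrt p\,\big\||\nabla g(Y)|_2\big\|_p\,,\qquad \|g(Y)-\E g(Y)\|_p\le C_d\sum_{k=1}^d\cG_p(\E\nabla^kg(Y))\,.
\]
\end{proposition}

In~\cite{AKPS} these are stated for Ising measures. The first is derived there from the two hypotheses above, through a log-Sobolev inequality, and the second by iterating the first.

\begin{proof}[\textbf{\emph{Proof of~\eqref{eq:mom-stable}}}]
Let $\rho=\delta/4$, and obtain $Y$ from $\sigma$ by flipping each spin independently with probability $(1-\rho)/2$. Given $Y_j=y_j$ for all $j\ne i$, the law of $\sigma$ is $\pi_u$ with $u_j=y_j\operatorname{artanh}\rho$ and $u_i=0$. The conditional probability that $Y_i=1$ is then $\frac12(1+\rho\,\E_{\pi_u}\sigma_i)$. Flipping $y_j$ moves $u_j$ by at most $4\rho$ within $[-\delta,\delta]$, so $Y$ has influence matrix $\mathsf C=2\rho^2\Gamma$, of norm at most $\frac18$.

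Put $g(y)=f(y/\rho)$. Multilinearity gives $\E[g(Y)\mid\sigma]=f(\sigma)$ and $\E\nabla^kg(Y)=\rho^{-k}A_k$. The claim follows from Jensen's inequality and Proposition~\ref{prop:akps}.
\end{proof}

We record one more consequence of this construction:
\begin{equation}\label{eq:means}
\sum_{S\subset\{1,\dots,N\},\,|S|=k}\Big|\E\prod_{i\in S}\bar\sigma_i\Big|\le CN^{k/2}\,.
\end{equation}
Since $\E\prod_{i\in S}\bar Y_i=\rho^k\,\E\prod_{i\in S}\bar\sigma_i$, it suffices to show that $\|g\|_2\le CN^{k/2}$ whenever $g$ is a multilinear form of degree $k$ in $\bar Y=Y-\E Y$ with coefficients in $[-1,1]$. By induction on $k$, we have $\var(g)\le C\sum_i\|\partial_ig\|_2^2\le CN^k$. Also $kg=\sum_i\bar Y_i\,\partial_ig$, so Lemma~\ref{lem:cov} gives $|\E g|\le\sum_{i,j}(I-\mathsf C)^{-1}_{ij}\|\partial_j\partial_ig\|_2\le CN\cdot N^{(k-2)/2}$.

\section{Concentration for polynomials of local fields}\label{sec:local}

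From now on, polynomials have degree at most $d$ and involve a fixed finite set of sites of $\Z^D$. Distances are in the sup norm, $\Lambda_R(i)$ is the ball of radius $R$ around $i$, and an \emph{$R$-cube} is a set $Ru+[0,R)^D$ with $u\in\Z^D$. Constants depend only on $\beta,D,d$, and in this section on the constants $c_0,C_0$ below.

\subsection{Norms and Wick products}
Lata{\l}a's theorem~\cite{Lat} states that for independent standard Gaussian vectors $g^1,\dots,g^k$ and $p\ge2$,
\begin{equation}\label{eq:latala}
C^{-1}\cG_p(A)\le\|\langle A,g^1\otimes\dots\otimes g^k\rangle\|_p\le C\cG_p(A)\,.
\end{equation}
In particular $|A|_2\le\cR_p(A)\le C\cG_p(A)\le C'p^{k/2}|A|_2$. Doubling $p$ multiplies $\cG_p$, $\cN_p$ and (by hypercontractivity) $\cR_p$ by at most a constant. For a polynomial $F$, put $\cN_p(F)=\sum_{k=0}^d\cN_p(\nabla^kF(0))$, and define $\cR_p(F)$ likewise. Writing $\partial_x=\langle x,\nabla\rangle$, we have
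\begin{equation}\label{eq:deriv}
\begin{aligned}
\cN_p(\partial_xF)&\le\cN_p(F)&&\mbox{if }x\in\cD_{p^\gamma}\,,\\
\cR_p(\partial_xF)&\le C(1+|S|/p)\,\cR_p(F)&&\mbox{if }x\in[-1,1]^S\,.
\end{aligned}
\end{equation}
The first bound is immediate. For the second, split $S$ into sets of size at most $p$. On such a set every sign pattern of $\epsilon^1$ has probability at least $2^{-p}$, and we may average out the other coordinates and use convexity in $x$.

The Wick product of bounded random variables is
\[
\wick{Y_1\cdots Y_k}=\partial_{t_1}\cdots\partial_{t_k}\Big|_{t=0}\ e^{\sum t_jY_j}\big/\,\E e^{\sum t_jY_j}\,.
\]
It is symmetric, multilinear and centered, and it factorizes over independent groups of variables. It is a fixed linear combination of terms $\prod_{j\in I_0}Y_j\cdot\prod_{a\ge1}\E\prod_{j\in I_a}Y_j$, where $I_0,I_1,\dots$ partition the indices.

For a bounded random field $Y$ with cumulant tensors $\kappa_j(Y)$, let $T_YF(x)=\E F(x+Y)$. Comparing coefficients when $F(x)=e^{\langle t,x\rangle}$ shows that
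\begin{equation}\label{eq:T}
T_Y=\exp\Big(\sum_{j\ge1}\frac{\langle\kappa_j(Y),\nabla^j\rangle}{j!}\Big)\,,\qquad
W(F,Y):=\sum_{k\ge0}\frac{\langle\nabla^kF(0),\wick{Y^{\otimes k}}\rangle}{k!}=(T_Y^{-1}F)(Y)\,.
\end{equation}
The operators $T_Y$ are invertible and commute with each other and with translations.

\subsection{Comparison with a diluted chaos}
Let $(U_i)_{i\in\Z^D}$ be i.i.d. A field $Y$ is \emph{$R$-local} if each $Y_i$ is a function of the restriction of $U$ to $\Lambda_R(i)$. Given $R$ and $q$, let $\xi$ be the field that is constant on $R$-cubes with i.i.d.\ Bernoulli$(q)$ values, and let $\xi A$ be the tensor with entries $\xi_{i_1}a_{i_1\dots i_k}$.

\begin{lemma}\label{lem:compare}
Let $Y^1,\dots,Y^k$ be $R$-local fields bounded by $2$, and suppose that $q\in[0,1]$ is at least $\min\{1,R^D\sup_i\P(Y^1_i\ne0)\}$. Then for every tensor $A$ and every $p\ge2$,
\[
\big\|\langle A,\wick{Y^1\otimes\dots\otimes Y^k}\rangle\big\|_p\le CR^{Dk}\,\|\cR_p(\xi A)\|_p\,.
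\]
\end{lemma}

\begin{proof}
Color the cube $Ru+[0,R)^D$ by $u$ modulo $2k+1$. By multilinearity, at the cost of a constant factor we may assume that each $Y^j$ is supported on one color $c_j$. In each direction there are two consecutive residues that are used by none of $c_1,\dots,c_k$. Cutting between them tiles $\Z^D$ by cells $Q$ of side $(2k+1)R$. Each cell contains one cube $Q^j$ of color $c_j$, and $Y^j\one_{Q^j}$ depends only on the restriction of $U$ to $Q$. For $P\subset\{1,\dots,k\}$, let $Y_Q^P=\wick{\bigotimes_{j\in P}Y^j\one_{Q^j}}$. Since Wick products factorize,
\[
\langle A,\wick{Y^1\otimes\dots\otimes Y^k}\rangle=\sum_{\mathcal P}\ \sum_{(Q_P)_{P\in\mathcal P}\text{ distinct}}\Big\langle A,\bigotimes_{P\in\mathcal P}Y^P_{Q_P}\Big\rangle\,,
\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$.

Fix $\mathcal P$. By de la Pe\~na's decoupling inequality~\cite[Theorem~3.1.1]{dlPG}, up to a constant factor in $L^p$ we may compute the tensors $Y^P$ for different $P$ from independent copies of $U$. As the $Y_Q^P$ are centered and independent across cells, we may also multiply them by independent signs $\eta^P_Q$.

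Let $\epsilon^P_Q=\bigotimes_{j\in P}\epsilon^j\one_{Q^j}$ and $\lambda^P_Q=\langle Y^P_Q,\epsilon^P_Q\rangle$. Then $Y^P_Q=\E_\epsilon[\lambda^P_Q\epsilon^P_Q]$, so by Jensen's inequality we may replace $Y^P_Q$ by $\lambda^P_Q\epsilon^P_Q$. We have $|\lambda^P_Q|\le CR^{D|P|}$. If $1\in P$, then moreover $|\lambda_Q^P|\le CR^{D|P|}(\xi_Q+q)$, where the $\xi_Q$ are i.i.d.\ Bernoulli$(q)$ variables that dominate the indicators of $\{Y^1\one_{Q^1}\ne0\}$. Indeed, each term of the Wick product contains $Y^1$ either inside or outside an expectation. The contraction principle for the signs $\eta^P$ lets us replace each $\lambda^P_Q$ by its upper bound. Jensen's inequality then lets us replace $\xi_Q+q$ by $2\xi_Q$, and the signs $\eta$ are absorbed into the $\epsilon^j$.

We arrive at $CR^{Dk}\|\cR_p(\xi A')\|_p$. Here $A'$ is the restriction of $A$ to indices that have the prescribed colors and whose cells coincide exactly according to $\mathcal P$. Restricting colors does not increase $\cR_p$. The indicator that $i_j$ and $i_l$ lie in the same cell equals $\E[\eta_{Q(i_j)}\eta_{Q(i_l)}]$ for i.i.d.\ signs $\eta_Q$. Hence multiplying by it does not increase $\cR_p$, and multiplying by its complement at most doubles $\cR_p$.
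\end{proof}

We will use the following standard fact (see~\cite[Theorem~6.12]{BLM}). If $\xi_B$ are independent Bernoulli variables and $0\le w_B(y)\le\theta^2$, then $\Sigma=\sup_y\sum_B\xi_Bw_B(y)$ satisfies
\begin{equation}\label{eq:selfbound}
\|\Sigma\|_{p/2}\le C(\E\Sigma+p\theta^2)\,,
\end{equation}
because $\Sigma/\theta^2$ is self-bounding. The next lemma shows that dilution makes a Gaussian chaos small compared with $\cN_p$.

\begin{lemma}\label{lem:dilute}
For every symmetric tensor $A$ of order $k\ge1$ and every integer $p\ge2$,
\[
\|\cG_p(\xi A)\|_p\le C\Big(\sqrt q+\big(R^D/p^{\gamma-1}\big)^{1/4}\Big)\cN_p(A)\,.
\]
\end{lemma}

\begin{proof}
Since $\cG_p(\xi A)\le\cG_p(A)$, we may assume that $v:=pR^D\le p^\gamma$. Put $\cG=\cG_p(A)$ and $\cS=\sup_{x\in\cD_v}\cG_p(A[x])$. As $\cD_v\subset(v/p^\gamma)^{1/2}\cD_{p^\gamma}$, it is enough to prove that for each partition $\cI$, with $m$ blocks,
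\begin{equation}\label{eq:dilute}
p^m\,\big\|\|\xi A\|_\cI\big\|_p^2\le C(q\cG^2+\cG\cS)\,.
\end{equation}

Let $I$ be the block containing $1$. Let $y$ range over the products of unit tensors on the other blocks, and let $a(y)$ be the contraction of $A$ with $y$. Write $a_B(y)$ for the part of $a(y)$ whose first index lies in the $R$-cube $B$, so that $\|\xi A\|_\cI^2=\sup_y\sum_B\xi_B|a_B(y)|_2^2$. Let $\tau^2$ be the supremum, over $y$ and over families of $p$ cubes, of $\sum_B|a_B(y)|_2^2$. We claim that
\begin{equation}\label{eq:tau}
p^{m/2}\tau\le\min\{\cG,\cS\}\,.
\end{equation}
The first bound holds because $\tau\le\|A\|_\cI$. If $I=\{1\}$, the second holds because a vector of Euclidean norm $\sqrt p$ supported on $p$ cubes lies in $\cD_v$. If $|I|\ge2$, then $\tau\le\sqrt v\max_i\|A[e_i]\|_{\cI'}$, where $\cI'$ is $\cI$ with the index $1$ deleted. This partition still has $m$ blocks, and $\sqrt v\,e_i\in\cD_v$, so the claim follows.

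Put $\theta=\tau/\sqrt p$ and $w_B(y)=\min\{|a_B(y)|_2,\theta\}^2$. For each $y$, fewer than $p$ cubes have $|a_B(y)|_2>\theta$. Hence $\|\xi A\|_\cI^2\le\tau^2+\Sigma$, with $\Sigma$ as in~\eqref{eq:selfbound}. The map $a\mapsto\min\{|a|_2,\theta\}^2$ is $2\theta$-Lipschitz. Symmetrization and the Sudakov--Fernique inequality therefore give
\[
\E\Sigma\le q\|A\|_\cI^2+C\,\E\sup_y\sum_Bg_Bw_B(y)\le q\|A\|_\cI^2+C\theta\,\E\sup_y\langle g,a(y)\rangle\,,
\]
where $(g_B)$ and $g$ are standard Gaussian. View $A$ as a tensor of order $m$. Applying the lower bound in~\eqref{eq:latala} conditionally on $g$, and then the upper bound, shows that $\E\sup_y\langle g,a(y)\rangle\le Cp^{-(m-1)/2}\cG$. By~\eqref{eq:selfbound}, the left side of~\eqref{eq:dilute} is thus at most $C(q\cG^2+p^m\tau^2+p^{m/2}\tau\cG)$, and~\eqref{eq:tau} finishes the proof.
\end{proof}

\subsection{Layered fields}
Fix $c_0,C_0>0$. A \emph{layer of scale $R$} is an $R$-local field $Z$ with $|Z_i|\le2$ and $\P(Z_i\ne0)\le C_0e^{-c_0R}$ for all $i$. The restriction of a layer to a deterministic set is again a layer. A bounded field is \emph{layered} if it is a sum $\sum_RZ^R$ of layers of scales $R=2,4,8,\dots$; such a sum converges at each site in every $L^p$. It has \emph{depth} $R_*$ if $Z^R=0$ for all $R>R_*$.

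\begin{proposition}\label{prop:small}
For every $b>0$ there is a $C$ such that, if $p\ge2$ is an integer and $Y$ is layered with depth at most $b\log p$, then every polynomial $F$ satisfies
\[
\|W(F,Y)\|_p\le C\min\big\{\cN_p(F),\,(\log2p)^C\cR_p(F)\big\}\,.
\]
\end{proposition}

\begin{proof}
Let $A=\nabla^kF(0)$ with $k\ge1$, and expand $\langle A,\wick{Y^{\otimes k}}\rangle$ over $k$-tuples of layers. At most $R^k$ tuples have largest scale $R$. For each of them we may, by symmetry, take a layer of scale $R$ as $Y^1$ in Lemma~\ref{lem:compare}. The second bound follows since $\cR_p(\xi A)\le\cR_p(A)$. For the first, Lemma~\ref{lem:dilute} bounds the total by
\[
C\sum_{R\le b\log p}R^{(D+1)k}\Big(R^{D/2}e^{-c_0R/2}+R^{D/4}p^{-(\gamma-1)/4}\Big)\cN_p(A)\le C'\cN_p(A)\,.\qedhere
\]
\end{proof}

The layers of larger scale can be discarded at all but polynomially many sites. Given $F$, let $\Delta^2=\sum_{k\ge1}|\nabla^kF(0)|_2^2$. Call a site $i$ \emph{$b$-heavy} if $|\nabla^kF(0)[e_i]|_2>p^{-b}\Delta$ for some $k\ge1$. There are at most $p^{2b}$ such sites.

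\begin{proposition}\label{prop:light}
There are constants $b,C$ such that the following holds for all $p\ge2$. Let $Y=\sum_RZ^R$ be layered, let $H$ contain every $b$-heavy site, and let $R_*\ge b\log p$. Then $\tilde Y=Y-\sum_{R>R_*}Z^R\one_{H^c}$ satisfies $\|W(F,Y)-W(F,\tilde Y)\|_p\le C\Delta$.
\end{proposition}

\begin{proof}
Let $A=\nabla^kF(0)$. Telescope $\wick{Y^{\otimes k}}-\wick{\tilde Y^{\otimes k}}$ and expand into layers. Every resulting $k$-tuple contains a layer of scale larger than $R_*$ that is supported on $H^c$. Let $R$ be the largest scale in the tuple; at most $CR^k$ tuples have a given $R$.

If $R\le p^2$, take the layer supported on $H^c$ as $Y^1$ in Lemma~\ref{lem:compare}, and replace $A$ by its restriction $A'$ to $i_1\in H^c$. By~\eqref{eq:selfbound}, the tuple contributes at most
\[
CR^{Dk}p^{k/2}\,\big\||\xi A'|_2\big\|_p\le CR^{Dk}p^{k/2}\Big(R^{D/2}e^{-c_0R_*/2}+(pR^D)^{1/2}p^{-b}\Big)\Delta\,.
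\]
For $b$ large enough, these contributions sum to at most $C\Delta$.

If $R>p^2$, take a layer of scale $R$ as $Y^1$. Minkowski's inequality gives $\||\xi A|_2\|_p\le q^{1/p}|A|_2$. The tuple then contributes at most $CR^Ce^{-c_0R/p}\Delta\le CR^Ce^{-c_0\sqrt R}\Delta$, which is summable.
\end{proof}

\section{Concentration for polynomials in the plus phase}\label{sec:plus}

\subsection{The plus phase is layered}
Let $\phi^0_\Lambda$ and $\phi^1_\Lambda$ be the free and wired random-cluster measures on a box $\Lambda$, with cluster weight $2$ and edge parameter $1-e^{-2\beta}$. Let $\phi$ be their common infinite-volume limit. Say that $\Lambda_L(i)$ is \emph{crossed} if the configuration inside it has a cluster that touches all its faces and contains every open path in it of diameter at least $L$.

\begin{proposition}[{\cite{DGR,Pis,Bod}}]\label{prop:fk}
For $D\ge2$ and $\beta>\beta_c$ there are $C,c>0$ such that, for every $L$ and every edge $e$ of $\Lambda_L=\Lambda_L(0)$,
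\[
\phi^1_{\Lambda_{2L}}(e\text{ is open})-\phi^0_{\Lambda_{2L}}(e\text{ is open})\le Ce^{-cL}\,,\qquad\phi(\Lambda_L\text{ is not crossed})\le Ce^{-cL}\,.
\]
\end{proposition}

For $D\ge3$, the first bound is the ratio weak mixing of~\cite[Corollary~1.4]{DGR}, applied to the events that the edges surrounding $\Lambda_{2L}$ are all open or all closed. The second is due to Pisztora and Bodineau; see~\cite[\S3.1]{DGR}. For $D=2$, both follow by duality from exponential decay in the subcritical phase~\cite{DRT}.

Let $U_i$ consist of a uniform label in $[0,1]$, a uniform sign, and the clocks and marks of the heat-bath random-cluster dynamics on the $D$ edges leaving $i$ in the positive directions. As in~\cite{HJL,HS}, run coupling from the past with these updates in every box $\Lambda$. This gives configurations $\omega^0_\Lambda\sim\phi^0_\Lambda$ and $\omega^1_\Lambda\sim\phi^1_\Lambda$ that depend only on the restriction of $U$ to $\Lambda$. By monotonicity, $\omega^1_\Lambda$ decreases to some $\omega\sim\phi$ as $\Lambda$ grows, and $\omega^0_\Lambda\le\omega\le\omega^1_\Lambda$ on $\Lambda$. Define $\sigma^\pm$ by giving each finite cluster of $\omega$ the sign of its site of largest label, and each infinite cluster the spin $\pm1$. Then $\sigma:=\sigma^+$ has law $\pi^+_\beta$.

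Call $i$ \emph{$L$-good} if $\omega^0_{\Lambda_{2L}(i)}$ and $\omega^1_{\Lambda_{2L}(i)}$ agree on $\Lambda_L(i)$ and this box is crossed. This event depends only on $U$ in $\Lambda_{2L}(i)$, and it has probability at least $1-Ce^{-cL}$. When it holds, let $\cC_L(i)$ be the cluster of $\omega$ containing the crossing cluster. The definition of a crossed box gives the following.
\begin{itemize}
\item[(a)] If $i$ is $L$-good and its cluster reaches distance $L$ from $i$, then that cluster is $\cC_L(i)$.
\item[(b)] Adjacent $L$-good sites have the same cluster $\cC_L$.
\item[(c)] If $i$ is both $L$-good and $(L+1)$-good, then $\cC_L(i)=\cC_{L+1}(i)$.
\end{itemize}
By (a) and (c),
\begin{equation}\label{eq:finite}
\P(\text{the cluster of $i$ is finite and reaches distance $L$ from $i$})\le Ce^{-cL}\,.
\end{equation}

For $R=2,4,8,\dots$, define $\sigma_i^{\pm,R}$ from the cluster of $i$ in $\omega^1_{\Lambda_R(i)}$. It equals $\pm1$ if this cluster reaches distance $R/2$ from $i$, and otherwise it is the sign of the site of largest label in the cluster. These fields are $R$-local, and $\sigma^{-,R}$ has the same law as $-\sigma^{+,R}$. By~\eqref{eq:finite}, $\P(\sigma^{\pm,R}_i\ne\sigma^\pm_i)\le Ce^{-cR}$. Hence $\sigma^\pm$ is layered, with layers $\sigma^{\pm,R}-\sigma^{\pm,R/2}$, where $\sigma^{\pm,1}=0$.

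Consider a joint cumulant of at most $d$ layers with largest scale $R$. It is at most $Ce^{-cR}$ in absolute value, and it vanishes unless its sites form a set of diameter at most $2dR$. By multilinearity,
\begin{equation}\label{eq:cumulants}
\sup_i|\kappa_j(\sigma)[e_i]|_1\le C\qquad(j\le d)\,.
\end{equation}

\subsection{Droplets near the heavy sites}
Fix $f$ and a large integer $p$. Subtracting a constant, assume that $\E f(\sigma)=0$. Let $F=T_\sigma f$, so that $F(0)=0$, $\nabla^kF(0)=A_k$ and $f(\sigma)=W(F,\sigma)$.

Let $L_*$ be the power of two in $[p^2,2p^2)$, and let $H$ be the union of the $L_*$-cubes that contain a $b$-heavy site, with $b$ from Proposition~\ref{prop:light}. Then $|H|\le p^{2b+3D}$. Let $\ell$ be the power of two in $[b'\log p,2b'\log p)$, where $b'\ge b$ is a large constant. Define
\[
X=\sigma^{+,2\ell}\,,\qquad X^V=\sigma^{-,2\ell}\one_V+X\one_{V^c}\,,\qquad\tilde\sigma=\sigma\one_H+X\one_{H^c}\,.
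\]
For deterministic $V$, the field $X^V$ is $2\ell$-local and layered with depth $2\ell$. By Proposition~\ref{prop:light},
\begin{equation}\label{eq:light}
\P\big(|f(\sigma)-W(F,\tilde\sigma)|>C\Delta\big)\le e^{-p}\,,\qquad\mbox{and}\quad\Delta\le C\min\{\cN_p(F),\cT_p(f)\}\,.
\end{equation}
The argument for~\eqref{eq:cumulants} also shows that, for $b'$ large and $j\le d$,
\begin{equation}\label{eq:tiny}
\begin{gathered}
\mbox{the entries of $\kappa_j(\sigma)-\kappa_j(X)$, and those of $\kappa_j(\tilde\sigma)-\kappa_j(X)$,}\\
\mbox{with at least one index in $H$ have absolute sum at most $C|H|e^{-c\ell}\le1$.}
\end{gathered}
\end{equation}
All the other entries of $\kappa_j(\tilde\sigma)-\kappa_j(X)$ vanish. Write $V^+$ for the set of sites within distance $4d\ell$ of $V$.

\begin{lemma}\label{lem:droplets}
If $b'$ and then $p$ are large enough, there are deterministic families $\cV$ of subsets of $H$ and $\cZ$ of vectors, with $|\cV|\le e^{Cp}$ and $|\cZ|\le e^{Cp\ell^D}$, such that:
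\begin{enumerate}[(1)]
\item every $V\in\cV$ has $|\partial V|\le p\ell^D$ and $|V^+|\le Cp^\gamma$;
\item every $z\in\cZ$ has $|z|_\infty\le2$ and at most $p\ell^D$ nonzero entries;
\item with probability at least $1-3e^{-p}$, $\tilde\sigma=X^V+z$ for some $V\in\cV$ and $z\in\cZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an $\ell$-cube good if all its sites are $\ell$-good, and bad otherwise. By (b), a good cube has a single cluster $\cC_\ell$, which it shares with the adjacent good cubes. Let $V$ be the union of the good cubes in $H$ whose cluster has spin $-1$; such a cluster is finite. By (a), $\tilde\sigma=X^V$ on every good cube of $H$. This also holds off $H$, so $z=\tilde\sigma-X^V$ is supported on the bad cubes of $H$.

\emph{Entropy and perimeter.} Let $n=\lceil p/\log p\rceil$. Among any $n$ cubes, at least $cn$ are good or bad independently. Hence $H$ contains $n$ bad cubes with probability at most $|H|^n(C\ell^De^{-c\ell})^{cn}\le p^{-n}\le e^{-p}$. By~\eqref{eq:finite}, the probability that a finite cluster of diameter at least $L_*$ comes within distance $\ell$ of $H$ is also at most $e^{-p}$. Assume that neither event occurs. Then $z$ satisfies (2), and it takes one of at most $(|H|+1)^n3^{n\ell^D}$ values.

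A \emph{row} is a maximal axis-parallel run of $\ell$-cubes of $V$. Each end of a row abuts either a bad cube of $H$ or $H^c$. If both ends abutted $H^c$, the row would have length at least $L_*$, and its cluster would be one that we have excluded. So there are at most $2Dn$ rows. It follows that $|\partial V|\le4Dn\ell^{D-1}\le p\ell^D$, and that $V$ takes one of at most $(|H|+1)^{4Dn}\le e^{Cp}$ values.

\emph{Volume.} We use a second, constant scale $L$. Call an $L$-cube \emph{spoiled} if some site within distance $L$ of it is not $L$-good. Any $s$ given $L$-cubes are all spoiled with probability at most $\epsilon_L^s$, where $\epsilon_L\to0$ as $L\to\infty$.

Let $\cC$ be a cluster with diameter in $[2\ell,L_*)$ that comes within distance $\ell$ of $H$. Let $\hat\cC$ be the connected set of $L$-cubes within distance $L$ of $\cC$. Suppose that $Q\in\hat\cC$ is not spoiled. By (a) and (b), $\cC=\cC_L(i)$ for every site $i$ within distance $L$ of $Q$, so all the neighbors of $Q$ lie in $\hat\cC$. Now fill in the holes of $\hat\cC$. The inner boundary of the filled set consists of spoiled cubes, and it is $*$-connected by~\cite[Lemma~2.1]{DP}. Since $D\ge2$, it has at least $\ell/L$ cubes.

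Let $\mathcal W$ be the union of the filled sets over all such $\cC$, and let $\cS$ be the union of their inner boundaries. Each $*$-component of $\cS$ has at least $\ell/L$ cubes and lies within distance $2L_*$ of $H$. We count the possible sets $\cS$ with $s$ cubes by choosing the sizes, the roots and the shapes of the components. There are at most
\[
2^s\,(5^D|H|)^{sL/\ell}\,C_D^s\le(2eC_D)^s
\]
of them, provided that $\ell\ge L\log(5^D|H|)$. Choose $L$ so that $2eC_D\epsilon_L\le e^{-2}$, and then $b'$ so that this proviso holds. Then $\P(|\cS|\ge p)\le e^{-p}$.

Assume that $|\cS|<p$. Every axis-parallel line of cubes that meets $\mathcal W$ also meets $\cS$, so $\mathcal W$ has at most $p^\gamma$ cubes by the Loomis--Whitney inequality. Every site of $V$ is within distance $\ell$ of one of the clusters $\cC$. As the inner boundary of $\mathcal W$ lies in $\cS$, the set $V^+$ is covered by $\mathcal W$ and the $(4d+1)\ell$-neighborhood of $\cS$. Therefore $|V^+|\le C(p^\gamma+p\ell^D)\le C'p^\gamma$.

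Take $\cV$ and $\cZ$ to be the possible values of $V$ and $z$ outside the three exceptional events.
\end{proof}

\subsection{Upper bounds}
For $V\in\cV$, set $F_V=T_{X^V}T_{\tilde\sigma}^{-1}F$, a deterministic polynomial. By~\eqref{eq:T},
\begin{equation}\label{eq:onevent}
W(F,\tilde\sigma)=W\big(F_V(\cdot+z),X^V\big)\qquad\mbox{on the event }\{\tilde\sigma=X^V+z\}\,.
\end{equation}

Say that a tensor is \emph{carried by $S$} if it is a mixture, with signed weights of bounded total mass, of tensors $x_1\otimes\dots\otimes x_j$ in which each $x_a$ is a coordinate vector or lies in $[-1,1]^S$. A tensor of bounded $\ell^1$ norm is carried by any set. By the moment--cumulant formula, the restriction to $S^j$ of the $j$-th cumulant of a $\pm1$-valued field is carried by $S$.

Let $\mathcal M$ be a seminorm such that $\mathcal M(\partial_xG)\le\lambda\mathcal M(G)$ for all such vectors $x$ and all polynomials $G$, with $\lambda\ge1$. If $\theta_1,\dots,\theta_d$ are carried by $S$, then
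\begin{equation}\label{eq:exp}
\mathcal M\Big(\exp\Big(\sum_j\frac{\langle\theta_j,\nabla^j\rangle}{j!}\Big)G\Big)\le C\lambda^d\mathcal M(G)\,,
\end{equation}
since the terms with more than $d$ derivatives vanish.

\begin{proof}[\textbf{\emph{Proof of~\eqref{eq:mom-plus}}}]
The second inequality follows from $|x|_2\le p^{\gamma/2}$ on $\cD_{p^\gamma}$, so we prove the first. The fields $X^V$ and $X$ are $2\ell$-local and agree off $V$. Hence $\kappa_j(X^V)-\kappa_j(X)$ is supported on $(V^+)^j$. By~\eqref{eq:tiny}, $\kappa_j(X^V)-\kappa_j(\tilde\sigma)$ is carried by $V^+$. Since $|V^+|\le Cp^\gamma$, \eqref{eq:deriv} and~\eqref{eq:exp} give
\[
\cN_p(F_V)\le C\cN_p(F)\,.
\]
Every $z\in\cZ$ lies in $2\zeta\,\cD_{p^\gamma}$, where $\zeta=(\ell^D/p^{\gamma-1})^{1/2}\le1$. By Taylor's formula, $F_{V,z}=F_V(\cdot+z)-F_V$ satisfies $\cN_p(F_{V,z})\le C\zeta\,\cN_p(F)$.

Choose integers $p_1\le Cp$ and $p_2\in[p\ell^D,Cp\ell^D]$ with $p_1\ge p+\log|\cV|$ and $p_2\ge p+\log(|\cV||\cZ|)$. Proposition~\ref{prop:small} and the doubling property of $\cN_p$ give
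\[
\|W(F_V,X^V)\|_{p_1}\le C\cN_p(F)\,,\qquad\|W(F_{V,z},X^V)\|_{p_2}\le C\ell^C\zeta\,\cN_p(F)\le C'\cN_p(F)\,.
\]
Apply Markov's inequality, with a union bound over $\cV$ for the first family and over $\cV\times\cZ$ for the second. Together with~\eqref{eq:light}, \eqref{eq:onevent} and Lemma~\ref{lem:droplets}, this gives
\[
\P\big(|f(\sigma)|>C\cN_p(F)\big)\le6e^{-p}
\]
for every integer $p$ above some constant $p_0$. Using this at $p,2p,4p,\dots$, along with $\cN_{2p}\le C\cN_p$, we get
\[
\E|f(\sigma)|^p\le(C\cN_p(F))^p\Big(1+6\sum_{n\ge0}C^{(n+1)p}e^{-2^np}\Big)\le(C'\cN_p(F))^p\,.
\]
The remaining values of $p\ge2$ follow by monotonicity and doubling.
\end{proof}

For Theorem~\ref{thm:two-sided} we need the doubling property for $\cT_p(f)=\sup_{|\partial V|\le p}\cR_p(T_{s_V\sigma}f)$.

\begin{lemma}\label{lem:doubling}
For all large $p$, we have $\cT_{2p}(f)\le C\cT_p(f)$.
\end{lemma}

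\begin{proof}
Let $|\partial V|\le2p$, so that $|V|\le Cp^\gamma$. We first split $V$ into a bounded number of sets $V_1,\dots,V_n$ with $|\partial V_t|\le p/d$. Tile $\Z^D$ by cubes of side $a=\lfloor(p/(4dD))^{1/(D-1)}\rfloor$. Mark the pair $(i,i')$ if $i\in V$ and $i'$ is a neighbor of $i$ that lies outside $V$ or in another cube. For a suitable shift of the tiling there are at most $2p+2D|V|/a\le Cp$ marked pairs.

Order $V$ cube by cube, and lexicographically within each cube. Cut it into boundedly many intervals $V_t$, each containing the first site of at most $p/(2d)$ marked pairs. An unmarked edge of $\partial V_t$ lies in one cube and straddles one of the two ends of the interval. For each end, there is at most one such edge on each axis-parallel line of one cube. So there are at most $2Da^{D-1}\le p/(2d)$ such edges, as required.

Now $\E f\big(x+(1-2\sum_tu_t\one_{V_t})\sigma\big)$ is a polynomial of degree at most $d$ in $u\in\{0,1\}^n$. Its value at $u=(1,\dots,1)$ is therefore a fixed linear combination of its values at points with at most $d$ ones. Thus $T_{s_V\sigma}f$ is a bounded linear combination of polynomials $T_{s_{V'}\sigma}f$ with $|\partial V'|\le p$. Finally, $\cR_{2p}\le C\cR_p$.
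\end{proof}

\begin{proof}[\textbf{\emph{Proof of the upper bound in~\eqref{eq:two-sided}}}]
For bounded $p$ this follows from~\eqref{eq:mom-plus}, since then $\cN_p(F)\le C\Delta\le C'\cT_p(f)$. For large $p$, let $V\in\cV$ and $z\in\cZ$, and write
\[
F_V=\big(T_{X^V}T_{\tilde\sigma}^{-1}T_\sigma T_{s_V\sigma}^{-1}\big)\,T_{s_V\sigma}f\,.
\]
The operator in parentheses has the form in~\eqref{eq:exp}, with
\[
\theta_j=\big[\kappa_j(X^V)-\kappa_j(s_VX)\big]+\big[\kappa_j(X)-\kappa_j(\tilde\sigma)\big]+\big(1-s_V^{\otimes j}\big)\big[\kappa_j(\sigma)-\kappa_j(X)\big]\,,
\]
where $s_V=1-2\cdot\one_V$ and the last product is entrywise. Since $V\subset H$, the last two terms have bounded $\ell^1$ norm by~\eqref{eq:tiny}. The $2\ell$-local fields $X^V$ and $s_VX$ have the same law on $V$, and they are equal on $V^c$. Hence the first term is supported on tuples of sites within distance $4d\ell$ of $\partial V$.

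Let $S$ consist of these sites together with the support of $z$, so that $|S|\le Cp\ell^{2D}$. Then every $\theta_j$ is carried by $S$, and so is $z$; translation by $z$ is the operator $\exp(\partial_z)$. By Proposition~\ref{prop:small}, \eqref{eq:deriv}, \eqref{eq:exp} and Lemma~\ref{lem:doubling}, with $C$ changing at each step,
\[
\|W(F_V(\cdot+z),X^V)\|_{p_2}\le\ell^C\cR_{p_2}(T_{s_V\sigma}f)\le\ell^C\cT_{p_2}(f)\le\ell^C\cT_p(f)\,.
\]
A union bound over $\cV\times\cZ$ gives $\P(|f(\sigma)|>(\log p)^C\cT_p(f))\le5e^{-p}$. We pass to moments as before, using Lemma~\ref{lem:doubling}.
\end{proof}

\subsection{The lower bound}
By the DLR equations, the law of $s_V\sigma$ has density at most $e^{2\beta|\partial V|}$ with respect to that of $\sigma$. So every function $g$ satisfies
\begin{equation}\label{eq:flip}
\|g(s_V\sigma)\|_p\le e^{2\beta|\partial V|/p}\|g(\sigma)\|_p\,.
\end{equation}

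\begin{proof}[\textbf{\emph{Proof of the lower bound in~\eqref{eq:two-sided}}}]
The norm $\cR_p$ is invariant under changing the signs of coordinates. By~\eqref{eq:flip}, it therefore suffices to show that $\cR_p(\E\nabla^kg(\sigma))\le C\|g(\sigma)\|_p$ for every multilinear $g$ of degree at most $d$ and every $1\le k\le d$.

Color the sites modulo $k+1$ and fix colors $c_1,\dots,c_k$. In each direction, remove the hyperplanes of one residue that none of these colors uses. What remains is a union of non-adjacent cubes $Q$ of side $k$. Condition on the spins outside the finitely many cubes that $g$ involves. These cubes are then independent, and in each of them every configuration has probability at least some $c>0$. For $y\in\mathbb R^Q$, consider the signed measure
\[
\nu_{Q,y}(\tau)=\E\Big[\prod_{i\in Q}\frac{1+\tau_i(\sigma_i+y_i)}2\,\Big|\,\text{outside spins}\Big]\,,\qquad\tau\in\{\pm1\}^Q\,.
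\]
It has mass one and is affine in each $y_i$, and at $y=0$ it is the conditional law of the spins in $Q$. Hence it is a probability measure when $|y|_\infty\le c'$, for a small constant $c'$. The integral of a multilinear function against it is the conditional mean of that function at $\sigma+y$.

Let $y=\sum_jt_j\,\epsilon^j\one_{\{\text{color }c_j\}}$ with $|t_j|\le c'/k$. Given $y$ and the outside spins, form $\sigma'$ by resampling the cubes from $\prod_Q\nu_{Q,y}$. The coordinates of $y$ are independent and centered, so $\sigma'$ has the law of $\sigma$. Also $\E[g(\sigma')\mid y]=T_\sigma g(y)$, whence $\|T_\sigma g(y)\|_p\le\|g(\sigma)\|_p$.

Now $T_\sigma g(y)$ is a polynomial of degree at most $d$ in $t$, and its coefficient of $t_1\cdots t_k$ is $\langle\E\nabla^kg(\sigma),\bigotimes_j\epsilon^j\one_{\{\text{color }c_j\}}\rangle$. By interpolation, this coefficient has $L^p$ norm at most $C\|g(\sigma)\|_p$. Summing over the colors completes the proof.
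\end{proof}

\begin{proof}[\textbf{\emph{Proof that the exponents $w(\cI)$ are optimal}}]
Fix $p$ and a partition $\cI$ of $\{1,\dots,k\}$, and let $f=\prod_{I\in\cI}f_I$ with the following factors. For a singleton $I$, take $f_I=v^{-1/2}\sum_{i\in V_I}\bar\sigma_i$, where $V_I$ is a cube of volume $v\asymp p^\gamma$. Since $\E\sigma_i>0$, \eqref{eq:flip} gives $\|f_I\|_p\ge cp^{\gamma/2}$. For a larger block, take $f_I=n^{-1/2}\sum_{a\le n}\prod_{j\in I}\bar\sigma_{i(a,j)}$, with distinct sites $i(a,j)$.

Let the distances between all these cubes and sites tend to infinity, and then let $n\to\infty$. As $\pi_\beta^+$ is mixing, the factors become independent, and those of the second kind become Gaussian. In the limit, $\|f-\E f\|_p\ge cp^{w(\cI)}$ and $A_j\to0$ for $j<k$. The norms $\|A_k\|_{\mathcal J}$ are bounded by a constant. They are $O(n^{-1/2})$ unless $\mathcal J$ is a coarsening of a permutation of $\cI$, since a flattening that splits a block has operator norm at most $n^{-1/2}$. A strict coarsening has a strictly smaller $w$. Letting $p\to\infty$ shows that $w(\cI)$ cannot be lowered.
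\end{proof}

\section{An application to polynomials with bounded coefficients}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:bounded}}}]
We may take $K=1$. The bound~\eqref{eq:means} holds also for any $N$ sites in the plus phase. Indeed, expand the centered moments in cumulants: each term has at most $k/2$ factors, and each factor has $\ell^1$ norm $O(N)$ by~\eqref{eq:cumulants}. So in both cases $|A_k|_\infty\le CN^{(d-k)/2}$.

A tensor $A$ of order $k$ on $N$ sites has $\cG_p(A)\le C(pN)^{k/2}|A|_\infty$, and $|A[x]|_\infty\le p^\gamma|A|_\infty$ for $x\in\cD_{p^\gamma}$. Theorem~\ref{thm:moments} therefore gives
\begin{equation}\label{eq:final}
\|f-\E f\|_p\le C(pN)^{d/2}\qquad\mbox{and}\qquad\|f-\E f\|_p\le C\big(\sqrt{pN}+p^\gamma\big)^d
\end{equation}
in the stable case and in the plus phase, respectively. Taking $p=2$ gives the variance bounds. Markov's inequality, optimized over $p$, gives the tail bounds in~\eqref{eq:var-tail} and~\eqref{eq:tail-plus}.

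For the reverse bound, take disjoint cubes $B_1,\dots,B_d$, each of volume between $cN$ and $N/d$, and let $f=\prod_j\sum_{i\in B_j}\bar\sigma_i$. Let $2\le p\le N^{1/\gamma}$. By Theorem~\ref{thm:two-sided},
\[
\|f-\E f\|_p\ge c\,\cR_p(A_d)\ge c\,\Big\|\sum_{i\in B_1}\epsilon_i\Big\|_p\cdots\Big\|\sum_{i\in B_d}\epsilon_i\Big\|_p\ge c'(pN)^{d/2}\,.
\]
Next choose cubes $V_j\subset B_j$ of volume $v\asymp p^\gamma$, and put $V_S=\bigcup_{j\in S}V_j$. Then
\[
\sum_{S\subset\{1,\dots,d\}}(-1)^{|S|}\big(f(s_{V_S}\sigma)-\E f\big)=2^d\prod_j\sum_{i\in V_j}\sigma_i\,.
\]
By Griffiths' inequality, the right side has mean at least $(2v\,\E\sigma_0)^d$. Since $|\partial V_S|\le Cp$, \eqref{eq:flip} gives $\|f-\E f\|_p\ge cp^{\gamma d}$.

Thus the second bound in~\eqref{eq:final} is attained, up to a constant, for all $2\le p\le N^{1/\gamma}$. In particular $\|f-\E f\|_{2p}\le C\|f-\E f\|_p$ in this range, and the Paley--Zygmund inequality yields
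\[
\P\Big(|f-\E f|\ge c\big(\sqrt{pN}+p^\gamma\big)^d\Big)\ge e^{-Cp}\,.
\]
Given $r\le cN^{d/2}$, take the least $p\ge2$ for which the threshold on the left is at least $rN^{d/2}$. This gives the reverse of~\eqref{eq:tail-plus}.
\end{proof}

\end{document}
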